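# DUALITY AND THE EXACT RATE OF BINOMIAL APPROXIMATIONS OF SHORTFALL RISK FOR GAME OPTIONS

Claude

*Autonomous unpublished manuscript*

We prove that for game (Israeli) options with Lipschitz path-dependent payoffs the shortfall risks in the $n$-step binomial market and in the Black–Scholes market differ by at most $Cn^{-1/2}\ln n$, uniformly in the initial capital, and that this order cannot be improved. The estimate of Dolinsky and Kifer [*Ann. Appl. Probab.* **18** (2008) 1737–1770] was one-sided and of order $n^{-1/4}(\ln n)^{3/4}$. We also obtain a duality formula which expresses the shortfall risk through a game between a singular controller and a stopper. The error estimate combines this duality with couplings which have the Komlós–Major–Tusnády accuracy and preserve the flow of information up to rare random delays.

**1. Introduction.** In a game (Israeli) option, introduced by Kifer [9], either party may terminate the contract before the horizon $T$. Let $X_t\ge Y_t\ge0$ be the discounted payoff processes. If the seller cancels at time $\sigma$ and the buyer exercises at time $\tau$, the buyer receives $Q(\sigma,\tau)$, where

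$$Q(s,t)=X_s\mathbb I_{s<t}+Y_t\mathbb I_{t\le s}.$$

A seller whose capital $x$ is below the fair price cannot cover this payment in all scenarios. Following [4], his shortfall risk is

$$R(x)=\inf_{(\pi,\sigma)}\sup_\tau E\big(Q(\sigma,\tau)-V^\pi_{\sigma\wedge\tau}\big)^+ .\tag{1.1}$$

Here $\pi$ is a self-financing strategy with initial capital $x$ and discounted wealth $V^\pi\ge0$, and $E$ refers to the objective probability.

In the $n$-step Cox–Ross–Rubinstein (CRR) market the corresponding risk $R_n(x)$ can be computed by backward recursion [4]. Dolinsky and Kifer [5] proved that it converges to the risk $R(x)$ of the Black–Scholes (BS) market and that $R(x)-R_n(x)\le Cn^{-1/4}(\ln n)^{3/4}$. They obtained the opposite inequality only for American options. Two obstacles stand in the way of a full answer. First, because of the cancellation right the risk is not a convex functional of the wealth. The convexity arguments which work for European and American options [8, 14] are therefore lost, and an optimal hedge may fail to exist [3]. Second, the order $n^{-1/4}$ comes from the Skorokhod embedding used in [5, 10]. The coupling of Komlós, Major and Tusnády [13] is far more accurate, but it looks into the future and so does not preserve stopping times or portfolios. Kifer [11], Section 4, asks whether methods of this kind can nevertheless give better estimates for stopping games.

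In this paper we determine the exact order of the error under the assumptions of [5]. It is $n^{-1/2}\ln n$. To deal with the first obstacle, we show that the seller can randomize his cancellation almost for free by betting on small fluctuations of the stock. This restores convexity and leads to a duality formula in which portfolios no longer appear. Dual formulas were known for European options [8] and for American options [12, 15]. For game options, Dolinsky [3], Lemma 3.4, found one in the case where the buyer never exercises early. The use of Brownian fluctuations as a randomizing device is taken from [3, 16].

For the second obstacle the idea is the following. On an interval of $M$ steps, the natural intermediate laws between the random walk and Brownian motion have densities differing by about $1/M$. The quantile coupling corrects this by shifting every path by about $M^{-1/2}$ lattice units. We instead shift a fraction $M^{-1/2}$ of the paths by about one unit, and we announce in advance when this may happen. A player who hears the announcement waits until the end of the interval, which costs $M^{1/2}$ units. Each of the $O(\ln n)$ dyadic scales thus costs $O(1)$. Large deviations would spoil this count, and we control them by letting the probability of an announcement depend on the past. Couplings which are adapted up to a deterministic time shift were studied in [1].

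Section 2 contains the setup and the statements. In Section 3 we prove the duality and reduce both risks to one game on a grid. Section 4 develops couplings with delays. The error estimate is proved in Section 5 and its optimality in Section 6.

**2. Preliminaries and main results.** We work in the setting of [5]. For $t\ge0$ let $F_t$ and $\Delta_t$ be nonnegative functions of a bounded Borel path on $[0,t]$. We assume that for some $L_0$ and all $s\le t$,

$$|F_t(\upsilon)-F_t(\upsilon')|+|\Delta_t(\upsilon)-\Delta_t(\upsilon')|\le L_0(t+1)\sup_{[0,t]}|\upsilon-\upsilon'|,\tag{2.1}$$

$$|F_t(\upsilon)-F_s(\upsilon)|+|\Delta_t(\upsilon)-\Delta_s(\upsilon)|\le L_0\Big((t-s)\big(1+\sup_{[0,t]}|\upsilon|\big)+\sup_{u\in[s,t]}|\upsilon_u-\upsilon_s|\Big).\tag{2.2}$$

Fix an interest rate $r$, a volatility $\kappa>0$ and a drift parameter $\mu$, and put $h=\sqrt{T/n}$. It is convenient to describe the two markets together.

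In the BS market the time set is $[0,T]$ and $S_t=S_0e^{rt+\kappa W_t}$, where $W$ is a Brownian motion with drift $\vartheta$ under $P^\vartheta$.

In the CRR market the time set is $\{iT/n:0\le i\le n\}$ and $S_t=S_0e^{rt+\kappa W_t}$, where $W_{iT/n}=h(\xi_1+\dots+\xi_i)$. Under $P^\vartheta$ the $\xi_i=\pm1$ are independent and equal to $1$ with probability $e^{\vartheta h}/(2\cosh\vartheta h)$. Paths are extended to $[0,T]$ as right-continuous step functions.

In both cases $\mathcal F_t$ is the usual filtration of $W$. The objective measure is $P=P^{\vartheta_1}$ with $\vartheta_1=\mu/\kappa-\kappa/2$, and the martingale measure is $\tilde P=P^{\vartheta_2}$ with $\vartheta_2=-\kappa/2$. On $\mathcal F_t$ we have

$$\frac{dP^\vartheta}{dP^0}=e^{\vartheta W_t-c(\vartheta)t},\tag{2.3}$$

where $c(\vartheta)=\vartheta^2/2$ in the BS market and $c(\vartheta)=\vartheta^2/2+O(1/n)$ in the CRR market. Denote by $Z_t$ and $D_t$ the densities $dP/d\tilde P$ and $d\tilde P/dP^0$ on $\mathcal F_t$.

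The discounted payoffs are $Y_t=e^{-rt}F_t(S)$ and $X_t=e^{-rt}(F_t+\Delta_t)(S)$. The risks $R(x)$ and $R_n(x)$ are defined by (1.1). We use two standard facts about portfolios. A nonnegative discounted wealth process is a $\tilde P$-supermartingale. Conversely, $\tilde E(H|\mathcal F_t)$ is a discounted wealth process for any $\tilde P$-integrable $H\ge0$.

THEOREM 2.1. *There is a constant $C$ such that for all $n\ge2$ and $x\ge0$,*

$$|R_n(x)-R(x)|\le C\,\frac{\ln n}{\sqrt n}.$$

THEOREM 2.2. *Let $r=\mu=0$. There exist $F$ and $\Delta$ satisfying (2.1) and (2.2), and not depending on $n$, such that for every $x\in[0,T/2]$,*

$$\limsup_{n\to\infty}\frac{\sqrt n}{\ln n}\,|R_n(x)-R(x)|>0 .$$

Next we describe the dual problem. No penalty is paid at the horizon, so we set $\hat X_t=X_t$ for $t<T$ and $\hat X_T=Y_T$. For $\lambda\ge0$ let $\mathcal C(\lambda)$ be the set of adapted, nondecreasing, right-continuous processes $a$ with $a_{0-}=0$, $a_T\le1$ and $\int_{[0,T]}Z\,da\le\lambda$. Put

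$$\Psi(\lambda)=\sup_{a\in\mathcal C(\lambda)}\inf_\sigma\tilde E\bigg[\int_{[0,\sigma)}YZ\,da+\hat X_\sigma\min\Big(Z_\sigma(1-a_{\sigma-}),\ \lambda-\int_{[0,\sigma)}Z\,da\Big)\bigg].\tag{2.4}$$

THEOREM 2.3. *In the BS market, for every $x\ge0$,*

$$R(x)=\sup_{\lambda\ge0}\big(\Psi(\lambda)-\lambda x\big).$$

*In particular, $R$ is convex.*

**3. Duality and reduction to a game on a grid.** From now on $L=\ln n$ and $\varepsilon_n=L/\sqrt n$. Constants $C$ do not depend on $n$, $x$ or $\lambda$. Since the risks are bounded, we may assume that $n$ is large. We fix a large constant $K$. A quantity is called *negligible* if it is $O(n^{-A})$, where $A$ can be made as large as we wish by the choice of $K$.

In this section the market is either of the two, and $R$ and $\Psi$ refer to that market. Set

$$\ell=2\lceil KL\rceil,\quad N=[n/\ell],\quad t_k=k\ell T/n,\quad w_k=W_{t_k}/h,\quad \mathcal G_k=\sigma(w_1,\dots,w_k).$$

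Under $P^0$ the sequence $w$ is a random walk, which we extend to all $k\ge0$. Denote its law by $\nu_B$ in the BS case and by $\nu_C$ in the CRR case.

For an arbitrary sequence $w$ let $\bar w_k$ be $hw_k$ truncated to $[-L^{3/4},L^{3/4}]$. Let $\upsilon^w$ be the step function equal to $S_0e^{rt_k+\kappa\bar w_k}$ on $[t_k,t_{k+1})$. Define

$$f_k=e^{-rt_k}F_{t_k}(\upsilon^w),\qquad g_k=e^{-rt_k}(F_{t_k}+\Delta_{t_k})(\upsilon^w),$$

$$z_k=e^{(\vartheta_1-\vartheta_2)\bar w_k-(\vartheta_1^2-\vartheta_2^2)t_k/2},\qquad u_k=e^{\vartheta_2\bar w_k-\vartheta_2^2t_k/2},$$

and let $\hat g_k=g_k$ for $k<N$ and $\hat g_N=f_N$. These functions are bounded, and they are the same for both markets.

Let $k(t)$ be the smallest $k\ge1$ with $t_k\ge t$, with $k(t)=N$ if $t>t_N$. By (2.1)–(2.3), for every $p<\infty$,

$$\Big\|\sup_t\big(|Y_t-f_{k(t)}|+|X_t-g_{k(t)}|+|Z_t-z_{k(t)}|+|D_t-u_{k(t)}|\big)\Big\|_p\le C_p\varepsilon_n\tag{3.1}$$

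under both $P^0$ and $\tilde P$. Indeed, the maximal oscillation of $W$ over time intervals of length $2\ell T/n$ has all $L^p$ norms of order $\varepsilon_n$. The variable $\sup|W|$ has uniformly Gaussian tails, so the truncation is harmless. The same tails give uniformly bounded moments for the suprema of all processes in (3.1).

A *control* is a $\mathcal G$-adapted sequence $(\alpha_k,\beta_k)_{k=1}^N$ of nonnegative pairs with $\sum\alpha_k=1$ and $\sum\beta_k=\lambda$. Write $A_l=\sum_{k\ge l}\alpha_k$ and $B_l=\sum_{k\ge l}\beta_k$. For $\sigma\in\{1,\dots,N\}$ put

$$J(\alpha,\beta,\sigma;w)=\sum_{k<\sigma}u_kf_k\min(z_k\alpha_k,\beta_k)+u_\sigma\hat g_\sigma\min(z_\sigma A_\sigma,B_\sigma).$$

For a law $\nu$ of $w$ define

$$v_\lambda(\nu)=\sup_{(\alpha,\beta)}\inf_\sigma E_\nu J(\alpha,\beta,\sigma;w),$$

where $\sigma$ runs over $\mathcal G$-stopping times. The infimum is unchanged if we admit *randomized stopping times*, that is, random indices $\zeta$ on an extension of the space with $P(\zeta=k|w)$ measurable with respect to $\mathcal G_k$. Indeed, such an index acts as a mixture of ordinary stopping times.

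Let $\tilde J$ be $J$ with $u\equiv1$, and let $\tilde v_\lambda=\sup\inf\tilde E\tilde J$. The $k$th term of $\tilde J$ is $\mathcal G_k$-measurable. Changing the measure term by term and using (3.1), we get

$$|\tilde v_\lambda-v_\lambda(\nu)|\le C\varepsilon_n,\qquad\nu=\nu_B\text{ or }\nu_C,\text{ respectively}.\tag{3.2}$$

LEMMA 3.1. *For all $x,\lambda\ge0$ we have $R(x)\ge\Psi(\lambda)-\lambda x$ and $\Psi(\lambda)\ge\tilde v_\lambda-C\varepsilon_n$.*

PROOF. Take a hedge $(\pi,\sigma)$ with wealth $V$, and take $a\in\mathcal C(\lambda)$. For $s\in(0,1)$ let the buyer exercise when $a$ first reaches $s$ if this happens before $\sigma$, and at $T$ otherwise. Integrating in $s$, we see that the risk of the hedge is at least

$$\tilde E\Big[\int_{[0,\sigma)}Z(Y-V)^+da+Z_\sigma(1-a_{\sigma-})(\hat X_\sigma-V_\sigma)^+\Big].$$

Optional sampling at the level crossing times of $\int Z\,da$ gives in the same way

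$$\lambda x\ge\tilde E\Big[\int_{[0,\sigma)}VZ\,da+V_\sigma\Big(\lambda-\int_{[0,\sigma)}Z\,da\Big)\Big].$$

Add these bounds and use $(Y-V)^++V\ge Y$ together with

$$\min_{y\ge0}\big(A(X-y)^++By\big)=X\min(A,B),\qquad A,B,X\ge0.\tag{3.3}$$

This gives the first inequality.

For the second, given a control $(\alpha,\beta)$, let $a$ jump by $\min(\alpha_k,\beta_k/Z_{t_k})$ at $t_k$ for $1\le k<N$. Then $a\in\mathcal C(\lambda)$. For any stopping time $\sigma$ of the market, $\zeta=k(\sigma)$ is a randomized stopping time for $\mathcal G$. For $1\le k<N$ we have $t_k<\sigma$ if and only if $k<\zeta$. So the expression in brackets in (2.4) is at least

$$\sum_{k<\zeta}Y_{t_k}\min(Z_{t_k}\alpha_k,\beta_k)+\hat X_\sigma\min(Z_\sigma A_\zeta,B_\zeta).$$

Here $\hat X_\sigma=X_\sigma$ if $\zeta<N$, and $\hat X_\sigma\ge Y_\sigma$ always. It remains to apply (3.1). □

To bound $R$ from above we let the seller randomize. A *plan* is an adapted sequence $(s_k,y_k)_{k=1}^N$ of nonnegative pairs with $\sum s_k=1$ and $y_k$ integrable. We think of $s_k$ as the probability of cancelling at step $k$, and of $y_k/s_k$ as the wealth held in that case. Put $\bar s_k=\sum_{l>k}s_l$ and $\bar y_k=\tilde E(\sum_{l>k}y_l|\mathcal G_k)$. For adapted $\alpha_k\ge0$ with $\sum\alpha_k=1$ define

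$$\Xi(s,y;\alpha)=\tilde E\Big[\sum_{k<N}\alpha_kz_k(\bar s_kf_k-\bar y_k)+\sum_lA_lz_l(s_l\hat g_l-y_l)^+\Big],$$

$$\mathcal R(x)=\inf\Big\{\sup_\alpha\Xi(s,y;\alpha):\ \tilde E\sum y_l\le x\Big\}.$$

LEMMA 3.2. *For every $x\ge0$ there is $\lambda\ge0$ with $\mathcal R(x)\le\tilde v_\lambda-\lambda x$.*

PROOF. The functional $\Xi$ is convex in $(s,y)$. It is also Lipschitz in $y$ for the $L^1$ norm, since $z$ is bounded. Hence $\mathcal R$ is convex, nonincreasing and Lipschitz on $[0,\infty)$, and it has a subgradient $-\lambda\le0$ at $x$. Thus

$$\mathcal R(x)+\lambda x=\inf_{(s,y)}\sup_\alpha\Big(\Xi(s,y;\alpha)+\lambda\tilde E\sum y_l\Big).$$

The set of all $\alpha$ is convex and weakly compact in $L^2$, and $\Xi$ is affine and continuous in $\alpha$. By Fan's minimax theorem [7] the infimum and the supremum can be interchanged.

Fix $\alpha$ and put $B_l=\lambda-\sum_{k<l}z_k\alpha_k$. Then

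$$\Xi+\lambda\tilde E\sum y_l=\tilde E\sum_l\Big[s_l\sum_{k<l}f_kz_k\alpha_k+A_lz_l(s_l\hat g_l-y_l)^++B_ly_l\Big].$$

If $B_N<0$ with positive probability, the infimum over $y$ is $-\infty$. Otherwise $\beta_k=z_k\alpha_k$ for $k<N$ and $\beta_N=B_N$ define a control. By (3.3) the infimum over $(s,y)$ is then $\inf_\sigma\tilde E\tilde J(\alpha,\beta,\sigma;w)\le\tilde v_\lambda$. □

LEMMA 3.3. *For every $x\ge0$ we have $R(x)\le\mathcal R(x)+C\varepsilon_n$.*

PROOF. Choose a plan with $\tilde E\sum y_l\le x$ and $\sup_\alpha\Xi\le\mathcal R(x)+1/n$. After a small perturbation we may assume that all $s_k>0$.

We first extract random numbers from the market. In the BS case let $U_k=U_k^\circ$ be the midpoint of the Brownian bridge of $W$ over $[t_{k-1},t_k]$, transformed to be uniform on $(0,1)$. In the CRR case suppose that $i$ of the $\ell$ signs in this interval are positive. Let $j\in\{1,\dots,\binom\ell i\}$ be the lexicographic rank of their arrangement, and put

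$$U_k^\circ=j\Big/\binom\ell i,\qquad U_k=(j-\Theta_k)\Big/\binom\ell i,$$

where the $\Theta_k$ are auxiliary independent uniform variables. Let $\mathcal H_k=\mathcal F_{t_k}\vee\sigma(\Theta_1,\dots,\Theta_k)$, with $\mathcal F_T$ in place of $\mathcal F_{t_N}$. Under $\tilde P$, in both markets, $U_k$ is uniform, $\mathcal H_k$-measurable and independent of $\mathcal H_{k-1}\vee\sigma(w)$.

Let $\zeta=\min\{k:U_k\le s_k/\bar s_{k-1}\}$, and define $\zeta^\circ$ in the same way from $U^\circ$. Then $\tilde P(\zeta=k|w)=s_k$. In the CRR case,

$$\tilde P(\zeta\ne\zeta^\circ)\le N\,\tilde E\binom\ell i^{-1}\le N(\ell+1)(2/3)^\ell,$$

which is negligible.

Put $H=y_\zeta/s_\zeta$. Then $\tilde EH\le x$, and $\tilde E(H|\mathcal H_k)$ equals $y_\zeta/s_\zeta$ on $\{\zeta\le k\}$ and $\bar y_k/\bar s_k$ on $\{\zeta>k\}$. Consider the hedge with wealth $V_t=x-\tilde EH+\tilde E(H|\mathcal F_t)$ and cancellation time $\sigma=t_{\zeta^\circ}$ if $\zeta^\circ<N$, $\sigma=T$ otherwise. It does not use the auxiliary variables.

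Take any stopping time $\tau$ and let $\iota=k(\tau)$. Since $\mathcal F_{\sigma\wedge\tau}\subset\mathcal H_{\iota\wedge\zeta^\circ}$, Jensen's inequality and (3.1) give

$$\begin{aligned}E(Q(\sigma,\tau)-V_{\sigma\wedge\tau})^+&\le\tilde E\big[Z_{\sigma\wedge\tau}\big(Q(\sigma,\tau)-\tilde E(H|\mathcal H_{\iota\wedge\zeta^\circ})\big)^+\big]\\&\le\tilde E\Big[z_\iota\Big(f_\iota-\frac{\bar y_\iota}{\bar s_\iota}\Big)^+\mathbb I_{\iota<\zeta}+z_\zeta\Big(\hat g_\zeta-\frac{y_\zeta}{s_\zeta}\Big)^+\mathbb I_{\zeta\le\iota}\Big]+C\varepsilon_n .\end{aligned}$$

Redefine $\iota$ to be $N$ whenever $\iota<N$ and $f_\iota\le\bar y_\iota/\bar s_\iota$. It remains an $\mathcal H$-stopping time, the last expectation does not decrease, and its first positive part can now be omitted.

Put $A_l=\tilde P(\iota\ge l,\zeta\ge l|w)/\bar s_{l-1}$. This variable is $\mathcal G_{l-1}$-measurable, and $A_1=1$. Let $\alpha_l=A_l-A_{l+1}$, with $A_{N+1}=0$. The independence of $U_l$ gives

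$$\tilde P(\zeta=l\le\iota|w)=A_ls_l,\qquad\tilde P(\iota=l<\zeta|w)=\alpha_l\bar s_l .$$

So $\alpha$ is adapted and nonnegative, and the expectation above equals $\Xi(s,y;\alpha)$. □

PROOF OF THEOREM 2.3. By Lemmas 3.1–3.3,

$$\sup_\lambda(\Psi(\lambda)-\lambda x)\le R(x)\le\sup_\lambda(\tilde v_\lambda-\lambda x)+C\varepsilon_n\le\sup_\lambda(\Psi(\lambda)-\lambda x)+C\varepsilon_n.\tag{3.4}$$

In the BS market neither $R$ nor $\Psi$ depends on $n$. Let $n\to\infty$. □

In view of (3.2) and (3.4), applied in each of the two markets, Theorem 2.1 follows from the estimate

$$\sup_{\lambda\ge0}|v_\lambda(\nu_C)-v_\lambda(\nu_B)|\le ChL .\tag{3.5}$$

**4. Couplings with delays and auxiliary estimates.** We fix $\lambda$ and write $v$ for $v_\lambda$. Put $\|w\|=\max_{k\le N}|w_k|$ and

$$\omega(w;k,l)=\max_{k\le i\le l}|w_i-w_k|+\sqrt{(l-k)\ell},\qquad\Lambda(w)=C_0\exp\Big(C_0\max_{k\le N}|\bar w_k|\Big).$$

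If $C_0$ is large enough, then $0\le J\le\Lambda\le Cn^{1/4}$. Moreover, by (2.1) and (2.2), for $\psi=uf$ or $\psi=ug$, for $k\le l\le N$ and for all $\alpha,\beta\ge0$,

$$\big|\psi_k(w)\min(z_k(w)\alpha,\beta)-\psi_l(w')\min(z_l(w')\alpha,\beta)\big|\le\alpha h\big(\Lambda(w)+\Lambda(w')\big)\big(\|w-w'\|+\omega(w;k,l)\big).\tag{4.1}$$

The right-hand side does not involve $\beta$, which is why all estimates are uniform in $\lambda$.

Since $J\le Cn^{1/4}$, changing the law of $(w_k)_{k\le N}$ by $O(1/n)$ in total variation changes $v$ by less than $Ch$. We use this without further mention. All laws in this section are assumed to satisfy

$$E\Lambda(w)^2\le C.\tag{4.2}$$

Let two paths $w$ and $w'$ be defined on one probability space. A *delay for $w$* is a random nondecreasing sequence $\rho(k)\ge k$ with the following property. For each $l$, the conditional law given $w'$ of the collection

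$$\{(k,\rho(k),w_k):\rho(k)\le l\}$$

depends only on $w'_1,\dots,w'_l$. In other words, an observer of $w'$ can simulate $w_k$ by time $\rho(k)$. Put $\Omega_k=E(\omega(w;k,\rho(k))|w)$. We say that the delay has *cost* at most $D$ if $E\sum_{k\le N}\alpha_k\Omega_k^2\le D^2$ for all weights $\alpha_k\ge0$ which are adapted to $w$ and sum to $1$. Delays for $w'$ are defined symmetrically.

LEMMA 4.1. *Let $w$ and $w'$ have laws $\nu$ and $\nu'$. Suppose that $\|w-w'\|\le d\le1/h$ outside a negligible event, and that both paths have delays of cost at most $D$. Then $|v(\nu)-v(\nu')|\le Ch(1+d+D)$.*

PROOF. Let $\rho$ and $\rho'$ be the two delays, with values above $N$ replaced by $N$. Take a control $(\alpha,\beta)$ for $w$ and postpone it:

$$(\alpha'_l,\beta'_l)=\sum_{k:\rho(k)=l}(\alpha_k,\beta_k).$$

By the definition of a delay, $(\alpha'',\beta'')=E((\alpha',\beta')|w')$ is a control for $w'$. Let $\sigma'$ be any stopping time for $w'$. Then $\zeta=\rho'(\sigma')$ is a randomized stopping time for $w$. Since $J$ is concave in the control,

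$$EJ(\alpha'',\beta'',\sigma';w')\ge EJ(\alpha',\beta',\sigma';w').$$

We compare $J(\alpha',\beta',\sigma';w')$ with $J(\alpha,\beta,\zeta;w)$ path by path. The function $\min(z\alpha,\beta)$ is superadditive in $(\alpha,\beta)$. We may therefore split the masses in the first expression into the pairs $(\alpha_k,\beta_k)$ with $k<\zeta$ and the remainder $(A_\zeta,B_\zeta)$.

* A pair with $\rho(k)<\sigma'$ earns $f$ at time $k$ along $w$ and $f$ at time $\rho(k)$ along $w'$.
* Any other pair with $k<\zeta$ earns $f$ at time $k$ along $w$ and $\hat g\ge f$ at time $\sigma'$ along $w'$. Here either $k\le\sigma'\le\rho(k)$ or $\sigma'<k<\rho'(\sigma')$.
* The remainder earns $\hat g_\zeta$ along $w$ and $\hat g_{\sigma'}$ along $w'$. If $\zeta<N$, both are values of $g$. If $\zeta=N$, the former is $f_N$ and the latter is at least $f_{\sigma'}$.

In each case (4.1) applies, and so

$$J(\alpha,\beta,\zeta;w)-J(\alpha',\beta',\sigma';w')\le Ch\big(\Lambda(w)+\Lambda(w')\big)\Big(\|w-w'\|+\sum_k\alpha_k\omega(w;k,\rho(k))+\omega(w';\sigma',\rho'(\sigma'))\Big).$$

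On $\{\|w-w'\|\le d\}$ the weights $\Lambda(w)$ and $\Lambda(w')$ are comparable. Off this event we use $J\le Cn^{1/4}$. Condition the second term on $w$ and the third on $w'$, and apply the Cauchy–Schwarz inequality with (4.2). The expected difference is at most $Ch(1+d+D)$. Hence $v(\nu')\ge v(\nu)-Ch(1+d+D)$, and the lemma follows by symmetry. □

We now introduce a reference law. For an interval $I=[a,c]$ of indices write

$$|I|=(c-a)\ell,\qquad w(I)=w_c-w_a,\qquad G_I=w(I)/\sqrt{|I|}.$$

Let $m=\ell\lceil K_1L\rceil$, where $K_1$ is large compared with $K$. Divide the time axis into consecutive *cells* of length $m$. Under the law $\Gamma$ the increments over the cells are independent and take values $s\in2\mathbb Z$ with probabilities $\gamma_m(s)$ proportional to $e^{-s^2/2m}$. Given these increments, the path inside the cells consists of independent Brownian bridges with variance $\ell$ per index. Let $\gamma_M$ be the law of the increment over $M/m$ cells. All lengths below are at most $n^3$.

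By the Poisson summation formula, for any fixed polynomial $P$, uniformly in $s_0\in\mathbb R$ and $\varsigma^2\ge\ell/2$,

$$\frac2{\sqrt{2\pi}\,\varsigma}\sum_{s\in2\mathbb Z}P\Big(\frac{s-s_0}\varsigma\Big)e^{-(s-s_0)^2/2\varsigma^2}=\frac1{\sqrt{2\pi}}\int P(t)e^{-t^2/2}dt+O(e^{-\varsigma^2}).\tag{4.3}$$

The error is negligible. It follows that $\gamma_M(s)=2(2\pi M)^{-1/2}e^{-s^2/2M}$ up to a negligible relative error, uniformly in $s$. Similarly, the Laplace transform of a linear form in the cell increments is at most twice its Gaussian counterpart.

If $k$ lies inside a cell with right endpoint $c$, then given $\mathcal G_k$ the variable $w_c$ has weights proportional to $e^{-(s-w_k)^2/2(c-k)\ell}$. Together with Doob's inequality this gives, for every cell endpoint $c\ge k$,

$$E_\Gamma\big(\omega(w;k,c)^2|\mathcal G_k\big)\le C(c-k)\ell.\tag{4.4}$$

A *block* is an interval made of cells. Within a block we consider only the increments of the path from its left endpoint. A *move* in a block consists of the following data:

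* cell endpoints $a<c$;
* a bounded function $p>0$ of the path up to $a$, called the *rate*;
* a function $\chi$ of the path up to $c$, with $|\chi|\le p$;
* a coupling of the measures $p\Gamma$ and $(p+\chi)\Gamma$ in which the two paths agree outside $(a,c)$, and each conditional law of one path on $[a,c]$ given the other depends on the latter only up to time $c$.

The *size* of the move is the essential supremum of the distance between the two paths.

LEMMA 4.2. *Let $a<b<c$ be cell endpoints. Put*

$$\varsigma^2=\frac{\ell(b-a)(c-b)}{c-a},\qquad\eta=\frac1\varsigma\Big(w_b-\frac{(c-b)w_a+(b-a)w_c}{c-a}\Big).$$

*Let $p$ and $\theta$ be bounded positive functions of the path up to $a$. Let $\chi$ be a function of that path and of $w_b,w_c$ such that*

$$E_\Gamma(\chi|\mathcal G_a,w_c)=0,\qquad|\chi|\le\min\big(p/2,\ \theta(1+|\eta|)\big).$$

*Then there is a move with data $a,c,p,\chi$ and size at most $C(1+\varsigma\sup(\theta/p))$.*

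PROOF. Condition on the path outside $(a,c)$, and let $\mathsf q$ be the law of $w_b$. By (4.3), $\mathsf q(s)$ is comparable with $\varsigma^{-1}e^{-\eta(s)^2/2}$. For $0\le t\le1$ consider the probabilities $\mathsf q_t=(1+t\chi/p)\mathsf q\ge\mathsf q/2$. Spread the mass at each $s$ uniformly over $[s-1,s+1]$, and let $\mathsf F_t$ be the resulting distribution function. If $\eta(s)\le0$, then

$$\sum_{s'<s}|\chi(s')|\mathsf q(s')\le\theta\sum_{s'<s}(1+|\eta(s')|)\mathsf q(s')\le C\theta\varsigma\,\mathsf q(s).$$

If $\eta(s)>0$, the same bound holds for the sum over $s'>s$. Since $\sum\chi\mathsf q=0$, it follows that on $[s-1,s+1]$,

$$|\partial_t\mathsf F_t|\le C(1+\varsigma\theta/p)\mathsf q(s),\qquad \mathsf F_t'\ge\mathsf q(s)/4 .$$

So every quantile of $\mathsf F_t$ moves with speed at most $C(1+\varsigma\theta/p)$. The quantile coupling of $\mathsf q_0$ and $\mathsf q_1$ therefore changes $w_b$ by at most an even integer $d\le C(1+\varsigma\theta/p)$.

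Generate the other cell endpoints in $(a,b)$ and $(b,c)$ from left to right, using the same conditional quantiles for both paths. Given the current value $s$ and the terminal value $s'$, the next value has weights $\gamma_m(\cdot-s)\gamma_M(s'-\cdot)$. Both factors are log-concave, since convolution preserves log-concavity of sequences. Hence this law is stochastically increasing in $s$ and in $s'$. It also commutes with translations by $2\mathbb Z$. The two paths thus stay within distance $d$. Inside the cells use the same centered bridges. □

We shall apply Lemma 4.2 after a truncation. Let $\psi$ and an event $\mathcal E$ depend on the same variables as $\chi$. Suppose that $|\psi|\le\min(p/4,\theta(1+|\eta|))$ on $\mathcal E$, and that $\psi\mathbb I_{\mathcal E^c}$ and $E_\Gamma(\psi|\mathcal G_a,w_c)$ are negligible in $L^1(\Gamma)$. Then

$$\chi=\psi\mathbb I_{\mathcal E}-E_\Gamma(\psi\mathbb I_{\mathcal E}|\mathcal G_a,w_c)\tag{4.5}$$

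satisfies the hypotheses of the lemma with $C\theta$ in place of $\theta$. Moreover, $|\chi|\le2\sup_{\mathcal E}|\psi|$ and $\chi-\psi$ is negligible in $L^1(\Gamma)$.

LEMMA 4.3. *Let the time axis be divided into blocks which are independent under both $\nu$ and $\nu'$. Suppose that on each block these laws have densities $\varphi,\varphi'\in[1-\delta,1+\delta]$ with respect to $\Gamma$, where $0<\delta\le1/2$. Suppose also that*

$$\varphi=\varphi'+\sum_e\chi_e$$

*for a finite family of moves of size at most $d\le1/h$ with $\sum_e\sup p_e\le1/8$. For $k$ in a block $\mathcal B$ put*

$$T_k=\delta\sqrt{|\mathcal B|}+\sum_{e:\,a_e<k<c_e}p_e\sqrt{(c_e-a_e)\ell}.$$

*If $\max_{k\le N}T_k\le D$ outside an event which is negligible under both laws, then $|v(\nu)-v(\nu')|\le Ch(1+d+D)$.*

PROOF. In each block, independently, take the sum of the couplings of the moves and of the diagonal coupling of $(\varphi'-\sum p_e)\Gamma$. The marginals are $\varphi'\Gamma$ and $\varphi\Gamma$. The two paths agree at the ends of the blocks, and their distance is at most $d$.

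We construct a delay for either one of the paths. Call it hidden, call the other one observed, and let $\varphi_o$ be the density of the observed path. Given the observed path, move $e$ is used with probability $o_e/\varphi_o$, where $o_e$ is $p_e$ or $p_e+\chi_e$. In both cases $o_e\le2p_e$, and $o_e$ is known at time $c_e$.

The observer can reproduce this conditional law as follows. At the beginning of the block he independently draws the label $e$ with probability $P_e=2\sup p_e$, the label $*$ with probability $\delta$, and no label otherwise.

* With label $e$, at time $a_e$ he declares an *alarm* on $(a_e,c_e)$ with probability $2p_e/P_e$. If he does, at time $c_e$ he applies move $e$ with probability $o_e/(2p_e(1+\delta))$.
* With label $*$, he declares an alarm on the whole block. At its end he applies move $e$ with probability $\delta^{-1}o_e\big(1/\varphi_o-1/(1+\delta)\big)$. These probabilities are at most $3o_e$, so their sum is at most $3/4$.

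If no move is applied, the hidden path equals the observed one. The total probability of move $e$ is $o_e/\varphi_o$, as required. Let $\rho(k)$ be the right endpoint of the alarm interval if $k$ lies strictly inside it, and let $\rho(k)=k$ otherwise. By construction $\rho$ is a delay for the hidden path.

On the event that alarm $e$ is declared, the law of the hidden path is dominated by $2p_e\varphi_o\Gamma+2p_e\Gamma$. The two terms correspond to the move not being applied and being applied. On the event that the label is $*$, it is dominated by $\delta\varphi_o\Gamma+2\delta\sum_e2p_e\Gamma$. So, given the hidden path, these events have probabilities at most $Cp_e$ and $C\delta$. If $c$ is the right endpoint of the block, we obtain

$$\Omega_k\le C\delta\,\omega(w;k,c)+C\sum_{e:\,a_e<k<c_e}p_e\,\omega(w;k,c_e).$$

The rates in this sum are $\mathcal G_k$-measurable. The conditional law of the rest of the block given $\mathcal G_k$ is at most three times the one under $\Gamma$. By (4.4) and Minkowski's inequality, $E(\Omega_k^2|\mathcal G_k)\le CT_k^2$. As $T_k$ is bounded by a power of $n$, the delay has cost at most $C(1+D)$. Now apply Lemma 4.1. □

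**5. Proving the main results.** It remains to establish (3.5). For $M=2^im$ let $r_M(s)$ be the ratio of $P^0(\xi_1+\dots+\xi_M=s)$ to $\gamma_M(s)$. Let $\nu_M$ be the law under which consecutive intervals $I$ of length $M$ are independent and have density $r_M(w(I))$ with respect to $\Gamma$. Thus $\nu_M$ is binomial at scale $M$ and essentially Gaussian at finer scales. We pass from $\nu_C$ to $\nu_m$, then increase $M$, and finally pass to $\nu_B$.

Let $H_i$ be the monic Hermite polynomials for the standard normal law, and put

$$U_i(I)=|I|^{-i/2}H_i(G_I).$$

Call an interval $I$ *typical* if $|G_I|\le K\sqrt L$. For a typical interval of length $M\ge m$, Stirling's formula and (4.3) give

$$\ln r_M(w(I))=-\frac{G_I^4}{12M}+\frac{G_I^2}{2M}-\frac1{4M}+O\Big(\frac{L^3}{M^2}\Big).$$

Hence

$$r_M(w(I))=1-\frac1{12}|I|\,U_4(I)+O\Big(\frac{L^4}{M^2}\Big)=1+O\Big(\frac{L^2}M\Big),\tag{5.1}$$

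with constants independent of $K_1$ once $K_1$ is large.

Let $I'=[a,b]$ and $I''=[b,c]$ be adjacent intervals made of cells, with ratio of lengths between $1/2$ and $2$, and let $I=I'\cup I''$. For Brownian motion, the generating function of the Hermite polynomials gives

$$E\big(U_i(I')U_k(I'')\,\big|\,w(I)\big)=U_{i+k}(I).$$

So for $i+k=j\le4$ the difference $U_i(I')U_k(I'')-U_j(I)$ is $|I|^{-j/2}$ times a linear combination, with bounded coefficients, of terms $H_s(\eta)G_I^t$ with $s\ge1$ and $s+t\le j$. Here $\eta$ is as in Lemma 4.2. When $I'$ and $I''$ are typical, we get

$$|U_i(I')U_k(I'')-U_j(I)|\le C|I|^{-j/2}L^{(j-1)/2}(1+|\eta|)\le C|I|^{-j/2}L^{j/2}.\tag{5.2}$$

By (4.3), the conditional mean of this difference under $\Gamma$, given $w(I)$, is negligible in $L^1$.

In each block used below, the *good event* is that all intervals made of its subintervals of length $M$ are typical. Its complement is negligible under $\Gamma$ and under the block laws being compared. This follows from Hoeffding's inequality and (5.1). To *truncate* a block density means to replace it by $1$ off the good event and to renormalize.

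Suppose that two block densities are within $\delta$ of $1$ on the good event, and that their difference equals $\sum\chi_e$ up to a negligible $L^1$ error. We then apply Lemma 4.3 with $\varphi'$ the truncation of the second density and $\varphi=\varphi'+\sum\chi_e$. This changes the two laws negligibly.

The sizes of all couplings below add up to $O(L)$. So every intermediate law can be coupled with $\nu_C$ or $\nu_B$ within distance $1/h$, outside an event of probability $O(1/n)$. Since $\Lambda^2\le Cn^{1/2}$, this gives (4.2).

*Step 1: from $\nu_C$ to $\nu_m$.* We use Theorem 1.4 of Chatterjee [2], which implies the following. There are universal constants $c_1,c_2,c_3>0$ such that a simple random walk of $m$ steps conditioned to end at $s$ can be coupled with a Brownian bridge from $0$ to $s$ so that their maximal distance $\mathsf d$ at integer times satisfies

$$Ee^{c_1\mathsf d}\le m^{c_2}e^{c_3s^2/m}.$$

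Apply this independently in each cell, and truncate the density $r_m$. We obtain a coupling of $\nu_C$ with the truncation of $\nu_m$ in which the cells are independent and $\|w-w'\|\le CL$ outside a negligible event. Waiting until the end of the current cell is a delay for both paths. By (4.4) and its analogue for $\nu_C$, its cost is at most $C\sqrt m\le CL$. By Lemma 4.1,

$$|v(\nu_C)-v(\nu_m)|\le ChL.\tag{5.3}$$

*Step 2: small scales.* Let $m\le M<L^{10}$. We compare $\nu_M$ and $\nu_{2M}$ on blocks $I=I'\cup I''$ with $|I'|=|I''|=M$. The difference of the densities is

$$\psi=r_M(w(I'))\,r_M(w(I''))-r_{2M}(w(I)).$$

It has conditional mean zero given $w(I)$, since $w(I)$ is binomial under both laws. By (5.1) and (5.2), on the good event,

$$|\psi|\le\frac{CL^2}M,\qquad|\psi|\le\theta(1+|\eta|),\quad\text{where }\theta=C\Big(\frac{L^{3/2}}M+\frac{L^4}{M^2}\Big).$$

Use the single move given by (4.5), with

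$$p=\frac{4CL^2}M+\frac{L^{3/4}}{\sqrt M},\qquad\delta=O(L^2/M).$$

We have $p\le1/8$ and $\delta\le1/2$ if $K_1$ is large. Both the size of the move and $T_k$ are at most $C(L^{3/4}+L^2/\sqrt M)$. There are $O(\ln L)$ scales in this range, and $\sqrt m\ge L$. So, with $M_0$ the first scale not less than $L^{10}$, Lemma 4.3 gives

$$|v(\nu_m)-v(\nu_{M_0})|\le Ch\Big(L^{3/4}\ln L+\frac{L^2}{\sqrt m}\Big)\le ChL.\tag{5.4}$$

*Step 3: large scales.* Repeating Step 2 on all $O(L)$ scales would give only $L^{7/4}$. We therefore treat many scales in one coupling. Let $L^{10}\le M<n^2$, $j=[\frac1{10}\log_2M]$ and $q=2^j$. We claim that

$$|v(\nu_M)-v(\nu_{qM})|\le Chd,\qquad\text{where }d=L^{3/4}j^{1/4}.\tag{5.5}$$

Divide the time axis into intervals of length $qM$. We replace the law $\nu_M$ by $\nu_{qM}$ first on the odd-numbered intervals and then on the even-numbered ones. In each round a block has the form $A\cup B$. Here $A$ is an interval whose law is changed, and $B$ is the next interval, whose law is the same before and after. In the second round the first interval is a block without moves.

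Let $\mathcal D_i$, $0\le i\le j$, be the partition of $A$ into intervals of length $2^iM$. Let $\varphi^*$ and $\varphi^{**}$ be the densities of the block before and after the change. By (5.1), on the good event both are $1+O(qL^2/M)$, and

$$\varphi^*-\varphi^{**}=-\frac1{12}\Big(\sum_{I\in\mathcal D_0}|I|U_4(I)-|A|U_4(A)\Big)+O\Big(\frac{q^2L^4}{M^2}\Big).\tag{5.6}$$

For an interval $I$ let $I^+$ be the next interval of the same length. For $I\in\mathcal D_i$ with $i<j$ let $\hat I\in\mathcal D_{i+1}$ be its parent. Since $|I|U_1(I)=w(I)$ is additive in $I$, the expression in brackets in (5.6) is the telescoping sum of the following terms:

$$\begin{aligned}&\text{(a)}\quad|I|\big(U_4(I)-U_1(I)U_3(I^+)\big),&&I\in\mathcal D_0;\\&\text{(b)}\quad w(I)\big(U_3(I^+)-U_3(\hat I^+)\big),&&I\in\mathcal D_i,\ 0\le i<j;\\&\text{(c)}\quad|I|\big(U_1(I)U_3(I^+)-U_4(I)\big),&&I=A.\end{aligned}$$

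Denote these terms, multiplied by $-1/12$, by $\psi_e$. We turn each of them into a move by (4.5).

For (a) and (c) take $[a,b]=I$ and $[b,c]=I^+$. By (5.2) we can use

$$\theta_e=\frac{CL^{3/2}}{|I|},\qquad p_e=\frac{L^{3/2}}{d\sqrt{|I|}} .$$

For (b) take $[a,b]=I^+$, and let $c$ be the right endpoint of $\hat I^+$. The interval $\hat I^+$ is then either $[b,c]$ or $[a,c]$. The purpose of the decomposition is that the factor $w(I)$ is already known at time $a$, so it may enter the rate. With $G_I^*=1+\min(|G_I|,K\sqrt L)$ we can use, again by (5.2),

$$\theta_e=\frac{CG_I^*L}{|I|},\qquad p_e=\frac{G_I^*L}{d\sqrt{|I|}} .$$

In all cases $\mathcal E$ is the event that $I$, $[a,b]$ and $[b,c]$ are typical. On this event $|\psi_e|/p_e\le Cd\sqrt{L/M}\le1/4$, because $d\le CL$ and $M\ge L^{10}$. By Lemma 4.2 all these moves have size at most $Cd$. There are at most $3q$ of them, so

$$\sum\sup p_e\le CqL^{3/2}M^{-1/2}=o(1),\qquad\sum|\chi_e|\le CqL^2/M .$$

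Next consider the remainder $\psi_0=\varphi^*-\varphi^{**}-\sum\psi_e$. It is a function of the values of $w$ at the points $b_0<\dots<b_{2q}$ which divide the block into intervals of length $M$. On the good event $\mathcal E_0$ it is bounded by $\epsilon=Cq^2L^4/M^2$. The function $\psi_0\mathbb I_{\mathcal E_0^c}$ is negligible in $L^1$. So is $E_\Gamma(\psi_0|w_{b_{2q}})$, since $w(A\cup B)$ has the same law under both densities. Up to a negligible error, $\psi_0$ is therefore the sum over $1\le i<2q$ of

$$\chi_i=E_\Gamma(\psi_0\mathbb I_{\mathcal E_0}|w_{b_1},\dots,w_{b_i},w_{b_{2q}})-E_\Gamma(\psi_0\mathbb I_{\mathcal E_0}|w_{b_1},\dots,w_{b_{i-1}},w_{b_{2q}}).$$

Lemma 4.2 applies to $\chi_i$ with $(a,b,c)=(b_{i-1},b_i,b_{2q})$, $\theta=2\epsilon$ and $p=4\epsilon\sqrt M$. It gives moves of bounded size, with total rate $O(q^3L^4M^{-3/2})=o(1)$ and $\sum|\chi_i|\le CqL^2/M$. Thus Lemma 4.3 can be used with $\delta=CqL^2/M$.

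It remains to estimate $T_k$. The term $\delta\sqrt{2qM}$ and the remainder moves contribute at most

$$Cq^{3/2}L^2M^{-1/2}+Cq^{7/2}L^4M^{-1}\le C .$$

At most three moves of types (a) and (c) cover $k$. They contribute at most $CL^{3/2}/d\le Cd$.

For each $i$, at most three moves of type (b) with $I\in\mathcal D_i$ cover $k$. Let $\mathcal I_k$ be the set of all these intervals $I$. Their contribution is at most

$$\frac{CL}d\sum_{I\in\mathcal I_k}(1+|G_I|).$$

For $I\in\mathcal D_i$ and $I'\in\mathcal D_{i'}$ we have $|I\cap I'|/\sqrt{|I||I'|}\le2^{-|i-i'|/2}$. Hence, for any choice of signs, $\sum_{I\in\mathcal I_k}\pm G_I$ is sub-Gaussian under $\Gamma$ with variance parameter $Cj$. There are at most $2^{3j}$ choices of signs, and $j\le CL$. So

$$\sum_{I\in\mathcal I_k}(1+|G_I|)\le C\sqrt{jL}$$

outside a $\Gamma$-negligible event. This event depends on one block only, where the densities are bounded, so it is negligible under both laws. The moves of type (b) thus contribute at most $CL\sqrt{jL}/d=Cd$, simultaneously for all $k\le N$. Lemma 4.3 now yields (5.5).

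Start from $M_0$ and apply (5.5) repeatedly, until the scale reaches a value $M_1\ge n^2$. At each application $\ln M$ is multiplied by at least $1.05$, and at the last one $j\le CL$. So the bounds in (5.5) are dominated by a geometric series, and

$$|v(\nu_{M_0})-v(\nu_{M_1})|\le ChL^{3/4}L^{1/4}=ChL.\tag{5.7}$$

*Step 4: from $\nu_{M_1}$ to $\nu_B$.* The indices $k\le N$ lie in the first interval of length $M_1$. By (5.1), the laws of $(w_k)_{k\le N}$ under $\nu_{M_1}$ and $\Gamma$ differ by $O(1/n)$ in total variation.

Let $w'$ have law $\nu_B$. Put $w_k=w'_k$ unless $k$ is a cell endpoint. At the cell endpoints $k>0$ choose $w_k\in2\mathbb Z$ independently, with weights proportional to

$$\exp\Big(-\frac1\ell\Big(s-\frac{w'_{k-1}+w'_{k+1}}2\Big)^2\Big).$$

Consider the density of finitely many coordinates, with respect to counting measure at the cell endpoints and Lebesgue measure elsewhere. Both for $w$ and for $\Gamma$ it is proportional to $\prod_ke^{-(w_k-w_{k-1})^2/2\ell}$, up to normalizing sums of the form (4.3). So the law of $(w_k)_{k\le N}$ differs negligibly from its law under $\Gamma$.

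Given the common coordinates, $w_k$ and $w'_k$ at a cell endpoint are independent, and their laws depend only on the two neighboring values. Hence $\rho(k)=k+1$ is a delay for both paths. Its cost is at most $C\sqrt{\ell L}\le CL$, and $\|w-w'\|\le C\sqrt{\ell L}$ outside a negligible event. By Lemma 4.1,

$$|v(\nu_{M_1})-v(\nu_B)|\le ChL.\tag{5.8}$$

Adding (5.3), (5.4), (5.7) and (5.8) we obtain (3.5). This completes the proof of Theorem 2.1. □

**6. Optimality of the rate and American options.** The lower bound rests on the observation of Erdős and Rényi [6] that increments over windows of logarithmic length distinguish a random walk from Brownian motion. We write $S^{(n)}$ and $S$ for the CRR and BS stock paths restricted to $[0,T/2]$.

PROOF OF THEOREM 2.2. Let $\Phi$ be a $1$-Lipschitz function, for the uniform metric, of a path on $[0,T/2]$, with values in $[0,1]$. Put

$$F_t(\upsilon)=(t-T/2)^+\big(1+\Phi(\upsilon|_{[0,T/2]})\big),\qquad\Delta_t=T .$$

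Conditions (2.1) and (2.2) hold. The process $Y$ is nondecreasing, $T/2\le Y_T\le T\le X$, and $P=\tilde P$. For $x\le T/2$ the risk in either market equals $EY_T-x$. Indeed, the buyer guarantees this value by taking $\tau=T$, and the seller guarantees it by holding cash until $T$. So

$$R_n(x)-R(x)=\frac T2e_n(\Phi),\qquad\text{where }e_n(\Phi)=E\Phi(S^{(n)})-E\Phi(S).$$

Let $\mathcal K_n$ be the finite set of possible paths of $S^{(n)}$ which stay at or above $S_0/2$. By Donsker's theorem there is $p_0>0$ with $P(S^{(n)}\in\mathcal K_n)\ge2p_0$ for large $n$. Let $\delta_n=c\,\varepsilon_n$, and let $\mathcal N_n$ be the closed $\delta_n$-neighborhood of $\mathcal K_n$.

We claim that $P(S\in\mathcal N_n)\to0$ if $c$ is small. Take $i=\lceil L/10\rceil$. On the event $\{S\in\mathcal N_n\}$, every increment of the Brownian motion $W$ over $i$ consecutive steps in $[0,T/2]$ is at most $ih+C\delta_n\le2ih$. There are $[n/2i]$ independent increments of this kind. Each exceeds $2ih$ with probability at least $e^{-3i}\ge n^{-0.3}/C$. The claim follows.

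Put $\phi_n=(\delta_n-\operatorname{dist}(\cdot,\mathcal K_n))^+$ and $\Phi_0=0$. Choose $n_1<n_2<\cdots$ inductively, so large that $\delta_{n_1}\le1$, $\delta_{n_{j+1}}\le p_0\delta_{n_j}/16$ and

$$P(S\in\mathcal N_{n_j})\le2^{-j-1}p_0,\qquad P\Big(S^{(n_j)}\in\bigcup_{i<j}\mathcal N_{n_i}\Big)\le p_0 .$$

The last requirement can be met by Donsker's theorem, since the union is closed and contains $S$ with probability at most $p_0/2$.

Suppose that $\Phi_{j-1}$ is $1$-Lipschitz and vanishes outside $\bigcup_{i<j}\mathcal N_{n_i}$. Then

$$e_{n_j}(\Phi_{j-1}\vee\phi_{n_j})-e_{n_j}(\Phi_{j-1})\ge p_0\delta_{n_j}/2 .$$

So one of the two functions $\Phi_{j-1}$ and $\Phi_{j-1}\vee\phi_{n_j}$ satisfies $|e_{n_j}|\ge p_0\delta_{n_j}/4$. Call it $\Phi_j$. The function $\Phi=\sup_j\Phi_j$ is $1$-Lipschitz, and $0\le\Phi-\Phi_j\le\delta_{n_{j+1}}$. Therefore $|e_{n_j}(\Phi)|\ge p_0\delta_{n_j}/8$ for all $j$. □

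REMARK 6.1. Theorems 2.1–2.3 hold also for American options, with $\sigma\equiv T$ in (1.1) and (2.4). In Section 3 one restricts plans to $s_N=1$ and $y_l=0$ for $l<N$, and no randomization is needed. In Lemma 4.1 one has $\sigma'=\zeta=N$. The example of Theorem 2.2 is unchanged. Thus the two-sided estimate of order $n^{-1/4}(\ln n)^{3/4}$ in [5], Theorem 6.1, is also replaced by the exact order.

REMARK 6.2. Our estimates concern the values of the risk. We do not claim that the hedges obtained in [5] from optimal CRR hedges by the Skorokhod embedding are optimal up to $O(n^{-1/2}\ln n)$.
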